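\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A bound on the number of variables in a quotient of an arrangement group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pereira and Yuzvinsky proved that a pencil of hypersurfaces with irreducible generic fiber and three completely reducible fibers depends on at most five variables. Such a pencil maps the fundamental group of an arrangement complement onto a free group. We prove a bound of the same kind for every target group of finite centralizer dimension. For local systems we determine the optimal bound up to an additive error of two. A primitive, tensor indecomposable local system of rank $k$, in any characteristic, depends on at most $k+4$ variables after a rank one twist. For unitary systems on real arrangements the bound is $k+2$, and it is attained for every $k\geq2$.
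\end{abstract}

\maketitle

\section{Introduction}

This note studies homomorphisms $\rho:\Gamma\to G$, where $\Gamma$ is the fundamental group of the complement of a central arrangement of complex hyperplanes. The \emph{support} of $\rho$ is the set of hyperplanes whose meridians are not central in $\rho(\Gamma)$. Up to a central twist, $\rho$ comes from the complement of its support. The rank of the support, that is, the codimension of the intersection of its members, is therefore the number of linear variables on which $\rho$ really depends.

The classical examples come from pencils with irreducible generic fiber. Completely reducible fibers produce free quotients of $\Gamma$ and components of resonance varieties \cite{FY}. Non-reduced fibers account for translated components of characteristic varieties \cite{Di}. Yuzvinsky \cite{Yu} bounded by four the number of completely reducible fibers in degree greater than one. Pereira and Yuzvinsky \cite{PY} showed that a pencil with three such fibers is a linear pull-back from $\mathbb P^4$. In our terms, the support has rank at most five.

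These theorems, like the recent bound of Xie, Yu and Zheng on the order of the Milnor monodromy \cite{XYZ}, govern local systems of rank one. In rank two, pencils still describe the systems near the trivial one \cite{MPPS}, as well as the non-rigid Zariski dense systems with quasi-unipotent monodromy at infinity \cite{CS}. In general there is no pencil to work with. A model for what to expect is Formanek's theorem \cite{Fo}, by which the braid group on $n\geq7$ strings has no irreducible complex representation of dimension $k$ with $2\leq k\leq n-3$.

Our aim is to bound the rank of the support for all arrangements, with no pencil present. Theorem \ref{groups} does this in terms of the maximal length $c$ of a chain of centralizers in $G$. The bound is $c+3$ unless the image has two commuting non-abelian normal subgroups, and it is quadratic in $c$ in general. Free groups have $c=2$, which gives back the bound of \cite{PY}. Theorem \ref{linear} treats irreducible representations of dimension $k$. Under a primitivity condition the bound is $k+4$, while the Lauricella system on the Coxeter arrangement $D_{k+2}$ has support of rank $k+2$. So Formanek's inequality holds, up to an additive constant, on every arrangement. As applications we bound the supports of local systems with non-zero first cohomology and the number of moduli in families of curves.

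The proofs are topological, and their one geometric input is the Sylvester--Gallai theorem. The idea of using that theorem to bound the number of variables in an identity among products of linear forms is due to Dvir and Shpilka \cite{DS} and was developed by Kayal and Saraf \cite{KS}. The commuting subgroups used below reflect the product structure of the boundary divisors in \cite{DP}, and the method of generating $\Gamma$ by loops on a line goes back to Zariski.

The results say nothing new about line arrangements. In particular they do not address the problem on $(4,d)$-nets posed in \cite{Yu}. The gap between $k+2$ and $k+4$ is left as a Problem at the end.

\section{Subgroups attached to a flat}

Let $\A$ be a finite set of linear hyperplanes in a complex vector space $E$, let $M$ be its complement, and put $\Gamma=\pi_1(M)$. A \emph{flat} is an intersection of members of $\A$, and its rank is its codimension. For a flat $X$ we write
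$$\A_X=\{H\in\A: H\supset X\},\qquad \A^X=\{H\cap X: H\in\A\setminus\A_X\}.$$
We denote by $M_X$ the complement of $\A_X$ in $E/X$, and by $X^\circ$ the complement of $\A^X$ in $X$.

Put $\sigma=2$ if $\A$ is defined over $\mathbb R$, and $\sigma=3$ otherwise. The Sylvester--Gallai theorem and its complex version, due to Kelly \cite{Ke}, say the following.

\medskip
\noindent(SG) \emph{An arrangement of rank greater than $\sigma$ has a flat of rank two that lies in exactly two of its hyperplanes.}
\medskip

Fix a flat $X$, write $E=E_1\oplus X$, and regard $M_X$ as a subset of $E_1$. If $u$ and $x$ range over compact subsets of $M_X$ and $X^\circ$, then $\varepsilon u+x\in M$ for all small $\varepsilon>0$. This defines a homomorphism
$$\pi_1(M_X)\times\pi_1(X^\circ)\to\Gamma,$$
unique up to conjugation. We denote the images of the two factors by $L_X$ and $B_X$, and call $(L_X,B_X)$ a \emph{pair for $X$}. The groups $L_X$ and $B_X$ commute. We have $B_E=\Gamma$, and for a hyperplane $H$ the group $L_H$ is generated by a meridian.

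Now let $Y\subset X$ be flats, and write $X=E_2\oplus Y$. Consider the points
$$\varepsilon(\delta u_1+u_2)+y=\varepsilon\delta u_1+(\varepsilon u_2+y),$$
where $u_1\in M_X$, $y\in Y^\circ$, the vector $u_2\in E_2$ avoids the hyperplanes of $\A^X$ that contain $Y$, and $\delta,\varepsilon$ are small. The left side gives a pair for $Y$ and the right side a pair for $X$. They are related as follows.

(a) $L_X\subset L_Y$.

(b) The map $\pi_1(X^\circ)\to B_X$ sends the group $B_Y$ of the arrangement $\A^X$ onto $B_Y$.

(c) The map $\pi_1(M_Y)\to L_Y$ sends the group $B_X$ of the arrangement $\A_Y$ into $B_X$.

\noindent We say that this pair for $Y$, and each of its conjugates by $L_XB_X$, is \emph{subordinate} to $(L_X,B_X)$. Whenever we pass from $X$ to a smaller flat we use a subordinate pair.

Finally, for a flat $F$ let $N_F$ be the kernel of the projection $\Gamma\to\pi_1(M_F)$. It is normally generated by the meridians of the hyperplanes outside $\A_F$. Since $L_F$ maps onto $\pi_1(M_F)$, we have $\Gamma=L_FN_F$.

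\begin{lemma}\label{kernel}
Let $F$ be a flat with $\A_F\neq\A$ and let $f\in F^\circ$.

(i) $N_F$ is the image of $\pi_1(\ell\cap M)$ for a general line $\ell$ parallel to $f$.

(ii) If $H\notin\A_F$, then $\Gamma=B_HN_F$.

(iii) If $\rho$ is a homomorphism on $\Gamma$ and $\rho(N_F)$ is abelian, then $\rho(N_F)$ is central in $\rho(\Gamma)$. In particular $\supp\rho\subset\A_F$.
\end{lemma}

\begin{proof}
(i) Projection along $f$ maps $M$ onto the complement of $\A_F$ in $E/\C f$, which is homotopy equivalent to $M_F$. For a smooth surjective morphism of smooth varieties with connected fibers, the fundamental group of a general fiber maps onto the kernel of the induced map of fundamental groups \cite[Lemma 1.5]{No}.

(ii) The linear map $H\to E/F$ is onto. Hence $H^\circ$ is a dense Zariski open subset of a product $M_F\times(H\cap F)$, and $\pi_1(H^\circ)\to\pi_1(M_F)$ is onto.

(iii) A meridian of $H\notin\A_F$ lies in $N_F$ and commutes with $B_H$. By (ii) its image is central.
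\end{proof}

The next lemma lets us generate $N_F$ near any flat that contains $F$.

\begin{lemma}\label{generate}
Let $F\subset X$ be flats and fix a pair for $X$. One can choose subordinate pairs for the hyperplanes $Y\in\A^X$ not containing $F$, so that the groups $L_Y$ generate a subgroup containing $N_F$. In particular $\Gamma$ is generated by $L_X$ and suitable groups $L_Y$, $Y\in\A^X$.
\end{lemma}

\begin{proof}
We may assume $\A_F\neq\A$. Since $N_F$ is normal, we may choose the pair for $X$ as we like. Take $f\in F^\circ$ and a general $x\in X^\circ$. The line $x+\C f$ misses the members of $\A^X$ that contain $F$. It crosses every other member $Y$ at a point $p_Y\in Y^\circ$.

For general $u\in M_X$ and small $\varepsilon$, Lemma \ref{kernel}(i) applies to the line $\ell=\varepsilon u+x+\C f$. A hyperplane $H\notin\A_F$ meets $\ell$ at distance $O(\varepsilon)$ from $p_{H\cap X}$. So, for a large constant $R$, all punctures of $\ell\cap M$ lie in the disjoint discs
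$$D_Y=\{p_Y+\varepsilon(u+\tau f):|\tau|\leq R\}.$$
Join the base point $\varepsilon u+x$ to these discs by disjoint arcs. The loops in the punctured discs, attached along the arcs, generate $\pi_1(\ell\cap M)$. The formula for $D_Y$ shows that its loops come from $\pi_1(M_Y)$. Each arc is the translate by $\varepsilon u$ of an arc in $X^\circ$, and since $R$ is large it stays in $M$ when this translation is shrunk. Hence the loops from $D_Y$ lie in a group $L_Y$ subordinate to our pair for $X$.

For the last statement take $F=X$ and use $\Gamma=L_XN_X$.
\end{proof}

A flat supplied by (SG) has the following effect on these groups.

\begin{lemma}\label{ordinary}
Let $Z\subset X$ be flats with $\rk Z=\rk X+2$. Suppose that $Z$ lies in exactly two members $Y_1=H_1\cap X$ and $Y_2=H_2\cap X$ of $\A^X$. Form the subgroups $N=N_{Y_2}$, $B_{H_1}$ and $B_{H_2}$ of $\pi_1(M_Z)$, using the arrangement $\A_Z$. Then
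$$N\subset B_{H_2}\quad\text{and}\quad \pi_1(M_Z)=B_{H_1}N.$$
\end{lemma}

\begin{proof}
The second statement is Lemma \ref{kernel}(ii). For the first, choose coordinates $(u,s,t)$ on $E/Z$ with $u\in E/X$, such that $Y_1=\{u=0,\ s=0\}$ and $Y_2=\{u=0,\ t=0\}$. Every member of $\A_Z\setminus\A_X$ has an equation $s=\alpha_i(u)$ or $t=\beta_j(u)$. Let $H_2$ be $t=\beta_1(u)$.

By Lemma \ref{kernel}(i), $N$ is generated by the loops in the $s$-line with $u$ general and $t=\beta_1(u)+\varepsilon$. The punctures $\alpha_i(u)$ do not depend on $t$. These loops are therefore small translates of loops in $H_2^\circ$. As $N$ is normal, the choice of a conjugate of $B_{H_2}$ does not matter.
\end{proof}

\begin{remark}\label{twist}
Let $S$ be the support of $\rho:\Gamma\to G$. The group $H_1(M,\mathbb Z)$ is free on the meridians. Hence there is a homomorphism $\chi$ from $\Gamma$ to the center of $\rho(\Gamma)$ that agrees with $\rho$ on the meridians outside $S$ and kills the others. Then $\rho\chi^{-1}$ factors through the fundamental group of the complement of $S$, and it has the same support. For $H\in S$, the group $B_H$ of $\A$ maps onto the group $B_H$ of $S$.
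\end{remark}

From now on all representations are finite dimensional over an algebraically closed field $K$ of any characteristic. A group acts \emph{triangularly} if all composition factors have dimension one. The following proposition supplies the last step in the proofs of both main theorems.

\begin{prop}\label{base}
(i) Let $\rho:\Gamma\to G$ be a homomorphism such that $\rho(B_H)$ is abelian for every $H\in\supp\rho$. Then $\rk\supp\rho\leq2+\sigma$.

(ii) Let $W$ be an irreducible representation of $\Gamma$ of dimension $w\geq2$, on which $B_H$ acts triangularly for every $H\in\supp W$. Then $\rk\supp W\leq w+1+\sigma$.
\end{prop}

\begin{proof}
Write $\rho$ for the homomorphism in either case. By Remark \ref{twist} we may assume that the support is $\A$ and is not empty. Take $H\in\A$. By Lemma \ref{generate}, $\Gamma$ is generated by $L_H$ and by groups $L_X\supset L_H$ with $\rk X=2$. Since $\rho(L_H)$ is not central, one of the groups $\rho(L_X)$ is non-abelian.

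(i) Suppose $\rk\A>2+\sigma$. Then (SG), applied to $\A^X$, gives a flat $Z$ as in Lemma \ref{ordinary}. Compose $\rho$ with $\pi_1(M_Z)\to L_Z$. By (c), the groups $B_{H_1}$ and $B_{H_2}$ of that lemma have abelian images. Thus the image of $N$ is abelian, and by Lemma \ref{kernel}(iii) it is central in $\rho(L_Z)$. Since $\pi_1(M_Z)=B_{H_1}N$, the group $\rho(L_Z)$ is abelian. This contradicts $L_X\subset L_Z$.

(ii) For a flat $X$ let $W_X\subset W$ be the span of the common eigenvectors of $L_X$. For the flat of rank two found above we have $W_X\neq W$. Whenever $0\neq W_X\neq W$, the subspace $W_X$ is not $\Gamma$-invariant. By Lemma \ref{generate} some $L_Y$ with $Y\in\A^X$ fails to preserve it. The subspace $W_Y$ is $L_Y$-invariant and lies in $W_X$ by (a), so it is strictly smaller. After at most $w-1$ steps we reach a flat $X$ with $\rk X\leq w+1$ and $W_X=0$.

Suppose $\rk\A>\rk X+\sigma$, and again take $Z$ as in Lemma \ref{ordinary}. Since $L_X\subset L_Z$, the action of $L_Z$ on $W$ has a composition factor $W'$ of dimension at least two. The normal subgroup $N$ acts semisimply on $W'$ by Clifford's theorem. It also acts triangularly, because $N\subset B_{H_2}$. Its image is therefore abelian, and by Lemma \ref{kernel}(iii) it consists of scalars. Then $\pi_1(M_Z)=B_{H_1}N$ acts triangularly on $W'$, which is a contradiction.
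\end{proof}

\begin{remark}\label{fiber}
The group $N_F$ is itself a quotient of an arrangement group. For $F\neq E$ take a general $v\in E$. The hyperplanes outside $\A_F$ have distinct traces on $v+F$. Let $\A(F)$ be the cone over this affine arrangement. Its complement is $\C^*\times(M\cap(v+F))$. By Lemma \ref{kernel}(i), projection to the second factor gives a surjection from its fundamental group onto $N_F$. This surjection sends a meridian of the trace of $H$ to a meridian of $H$. For $F=E$ put $\A(F)=\A$.

If $S\subset\A$, and $S(F)\subset\A(F)$ consists of the traces of the members of $S\setminus\A_F$, then
\begin{equation}\label{add}
\rk S\leq\rk F+\rk S(F).
\end{equation}
Indeed, the codimension in $F$ of $F\cap\bigcap_{H\in S}H$ is at most $\rk S(F)$.
\end{remark}

\section{The main results}

The \emph{centralizer dimension} $c(G)$ of a group $G$ is the maximal length $c$ of a chain $C_0\subsetneq C_1\subsetneq\dots\subsetneq C_c$ of centralizers of subsets of $G$. It does not increase on passing to a subgroup. It is at most $k^2$ for a subgroup of $GL_k$ over a field, and at most $\log_2|G|$ for a finite group.

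\begin{thm}\label{groups}
Let $\rho:\Gamma\to G$ be a surjection onto a group of finite centralizer dimension $c$.

(i) If $G$ has no two commuting non-abelian normal subgroups, then $\rk\supp\rho\leq c+3$. For real arrangements the bound is $c+2$.

(ii) In all cases $\rk\supp\rho\leq c(c+8)/4$.
\end{thm}

\begin{proof}
We may assume that $G$ is non-abelian. For a flat $X$ put $G_X=\rho(B_X)$, and write $C(\cdot)$ for centralizers in $G$. Starting from $X=E$, replace $X$ by a hyperplane $Y\in\A^X$ as long as there is one for which $G_Y$ is non-abelian and $C(G_Y)\neq C(G_X)$. Let $X$ be the flat at which this process stops.

Each step strictly enlarges the centralizer. If $b,b'\in G_X$ do not commute, then the chain continues with $C(G_X)\subsetneq C(b)\subsetneq G$. Hence $\rk X\leq c-2$.

Let $S\subset\A^X$ be the support of $\pi_1(X^\circ)\to G_X$. For $Y\in S$, the image of a meridian of $Y$ lies in $C(G_Y)$ but not in $C(G_X)$. Since the process has stopped, $G_Y$ is abelian. By (b) and Proposition \ref{base}(i), the rank of $S$ is at most $2+\sigma$. So the intersection $F$ of the members of $S$ is a flat of $\A$ with
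$$\rk F\leq c+\sigma.$$

Now let $Y\in\A^X$ not contain $F$. By Lemma \ref{kernel}(ii) for $\A^X$, the group $G_X$ is generated by $G_Y$ and the center of $G_X$. Thus $G_Y$ is non-abelian, and so $C(G_Y)=C(G_X)$. Since $L_Y$ commutes with $B_Y$, we get $\rho(L_Y)\subset C(G_X)$. By Lemma \ref{generate}, the normal subgroup $N=\rho(N_F)$ centralizes $G_X$. Therefore the normal subgroup $C(N)$ is non-abelian.

(i) The hypothesis forces $N$ to be abelian. By Lemma \ref{kernel}(iii) the support lies in $\A_F$.

(ii) A chain of centralizers in $N$ gives a chain of the same length in $G$, all of whose members contain $C(N)$. It can be continued by
$$C(N)\supsetneq C(N\cup\{b\})\supsetneq C(N\cup\{b,b'\}).$$
Hence $c(N)\leq c-2$. If a meridian of $H\notin\A_F$ has central image in $N$, then it has central image in $G$, by Lemma \ref{kernel}(ii). So the traces of the members of $\supp\rho\setminus\A_F$ lie in the support of the surjection onto $N$ given by Remark \ref{fiber}. By \eqref{add} and induction on $c$,
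$$\rk\supp\rho\leq c+3+\frac{(c-2)(c+6)}4=\frac{c(c+8)}4.\qedhere$$
\end{proof}

A group is \emph{commutative transitive} if the centralizer of each non-identity element is abelian. Examples are free groups, Fuchsian groups, torsion-free hyperbolic groups and the affine group of a line. Their non-abelian subgroups have trivial center and $c=2$.

\begin{cor}\label{five}
A homomorphism with non-abelian image from $\Gamma$ to a commutative transitive group factors through $\pi_1(M_F)$ for a flat $F$ of rank at most five.
\end{cor}

Chains of centralizers in $GL_k$ can have length of order $k^2$. For linear groups we therefore follow a submodule instead.

\begin{thm}\label{linear}
Let $\rho:\Gamma\to GL(V)$ be an irreducible representation of dimension $k\geq2$ over an algebraically closed field.

(i) Suppose that every non-abelian normal subgroup of $\rho(\Gamma)$ acts irreducibly. Then
$$\rk\supp V\leq k+4.$$
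If $V$ is unitary, then $\rk\supp V\leq k+3$. For real arrangements these bounds are $k+3$ and $k+2$.

(ii) In all cases $\rk\supp V\leq2k+4\log_2k$.
\end{thm}

By Clifford's theorem the hypothesis of (i) holds if $V$ is primitive and tensor indecomposable (as a projective representation), and it holds for every $V$ if $k$ is prime. It also holds if the Zariski closure of the image in $PGL(V)$ is a simple group. By Remark \ref{twist}, the conclusion means that a rank one twist of $V$ is pulled back by a linear map to a space of the stated dimension.

\begin{proof}
Call a module \emph{local} if it has a unique maximal submodule, and call its simple quotient the \emph{head}. We use the following fact twice. If a module maps onto a simple module, then any submodule minimal among those that still map onto it is local, with that head.

A \emph{state} consists of a flat $X$, a pair for it, and a local $B_X$-submodule $U\subset V$ whose head has dimension at least two. For a state put
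$$\mathcal H=\Hom_{B_X}(U,V),\qquad h=\dim\mathcal H.$$
We start from $X=E$ and $U=V$, so that $h=1$. A \emph{move} replaces $X$ by some $Y\in\A^X$ in one of two ways.

(1) We replace $U$ by a proper local $B_Y$-submodule $U'$ that has head of dimension at least two and is not contained in the maximal $B_X$-submodule of $U$.

(2) We keep $U$, provided that it is local over $B_Y$ with the same head and that $h$ strictly increases.

\noindent In a move (1), the subspace $U'$ generates $U$ over $B_X$. Restriction to $U'$ is then injective on $\mathcal H$, so $h$ does not decrease. Make moves until none is possible. Let $(X,U)$ be the final state, let $W$ be the head of $U$, and put $w=\dim W$.

\smallskip
\emph{Step 1: $\rk X\leq k-w$.} Let $m\geq1$ and $m'\geq0$ be the multiplicities of $W$ as a composition factor of the $B_X$-modules $U$ and $V/U$. The moves (1) produce a strictly decreasing chain of $B_X$-submodules from $V$ to $U$. Their number is at most the length of $V/U$, hence at most $k-\dim U-m'(w-1)$.

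For a simple module $T$, the space $\Hom_{B_X}(U,T)$ has dimension one if $T\cong W$ and is zero otherwise. Hence
\begin{equation}\label{hom}
h\leq m+m'\leq k/w.
\end{equation}
So there are at most $m+m'-1$ moves (2). Since $w\geq2$ and $\dim U\geq mw$,
$$\rk X\leq k-mw+m-1\leq k-w.$$

\smallskip
\emph{Step 2: the support of $W$.} Regard $W$ as a representation of $\pi_1(X^\circ)$, and let $S\subset\A^X$ be its support. We claim that $B_Y$ acts triangularly on $W$ for every $Y\in S$.

A meridian of $Y$ acts on $W$ by a non-scalar operator $y$ that commutes with $B_Y$. If $\lambda$ is an eigenvalue of $y$, then the kernel and the image of $y-\lambda$ are proper $B_Y$-submodules of $W$. Every composition factor of $W$ occurs in one of them. Suppose some factor has dimension at least two. Then there are $B_Y$-submodules $R\subset R'\subsetneq U$, both containing the maximal $B_X$-submodule of $U$, such that $R'/R$ is simple of dimension at least two. A minimal submodule $U'\subset R'$ that maps onto $R'/R$ gives a move (1). This is impossible, and the claim follows.

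By Proposition \ref{base}(ii) we have $\rk S\leq w+1+\sigma$. If $V$ is unitary, so is $W$. Then groups acting triangularly on $W$ have abelian image, and Proposition \ref{base}(i) gives $\rk S\leq2+\sigma\leq w+\sigma$. Let $F$ be the intersection of the members of $S$. By Step 1,
\begin{equation}\label{flat}
\rk F\leq k+1+\sigma,\quad\text{and}\quad \rk F\leq k+\sigma\ \text{ if $V$ is unitary}.
\end{equation}

\smallskip
\emph{Step 3: $N_F$ acts reducibly.} Let $Y\in\A^X$ not contain $F$. By Lemma \ref{kernel}(ii) for $\A^X$, the images of $B_Y$ and $B_X$ in $GL(W)$ agree up to scalars. So $W$ is simple over $B_Y$. A minimal $B_Y$-submodule of $U$ mapping onto $W$ must equal $U$, since no move (1) is possible. Thus $U$ is local over $B_Y$ with head $W$. Since no move (2) is possible,
$$\Hom_{B_Y}(U,V)=\mathcal H.$$
The group $L_Y$ commutes with $B_Y$, so composition with its elements preserves $\mathcal H$. By Lemma \ref{generate} the same holds for $N_F$. For $0\neq u\in U$, the subspace $\{\varphi(u):\varphi\in\mathcal H\}$ of $V$ is therefore $N_F$-invariant. It contains $u$, and by \eqref{hom} its dimension is at most $k/2$.

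\smallskip
(i) By Step 3 and the hypothesis, $\rho(N_F)$ is abelian. Lemma \ref{kernel}(iii) gives $\supp V\subset\A_F$, and \eqref{flat} gives all four bounds.

(ii) By Step 3 there is a simple $N_F$-submodule $V'\subset V$ of dimension $k'\leq k/2$. The space $V$ is the sum of the translates $gV'$ with $g\in\Gamma$. If $k'=1$, then $\rho(N_F)$ is abelian and we conclude as in (i).

Let $k'\geq2$, and suppose that a meridian $x$ of $H\notin\A_F$ acts on $V'$ by a scalar. By Lemma \ref{kernel}(ii), every conjugate of $x$ in $\Gamma$ is a conjugate in $N_F$. Hence $x$ acts by the same scalar on each $gV'$, and $H\notin\supp V$. So the traces of the members of $\supp V\setminus\A_F$ lie in the support of $V'$ on the arrangement $\A(F)$. By \eqref{add}, \eqref{flat} and induction on $k$,
$$\rk\supp V\leq k+4+2k'+4\log_2k'\leq2k+4\log_2k.\qedhere$$
\end{proof}

\begin{example}\label{sharp}
Let $r=k+2\geq4$, and let $\A$ be the real arrangement $D_r$ of the hyperplanes $x_i=\pm x_j$. The map $t_i=x_i^2$ sends $M$ onto the space of $r$ distinct ordered points of $\C$. It is the quotient by the group of sign changes, which is generated by elements with fixed points in $M$. So it is surjective on fundamental groups.

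Choose $\mu_i>0$ with $\sum\mu_i=1$ and with $\mu_i+\mu_j$ irrational for $i\neq j$. Let $V$ be the first cohomology of $\mathbb P^1\setminus\{t_1,\dots,t_r\}$ with coefficients in the rank one system with local monodromies $e^{2\pi i\mu_j}$. This is the Lauricella system. By \cite{DM} it has dimension $k$ and carries a definite invariant Hermitian form. A meridian of $t_i=t_j$ acts by a complex reflection of infinite order. The roots for the pairs $(i,i+1)$ with $i\leq k$ form a basis in which consecutive vectors are not orthogonal. Hence the image is dense in $U(k)$, and the hypothesis of Theorem \ref{linear}(i) holds. The support is all of $D_r$, so the bound $k+2$ is attained.

Some hypothesis is needed for this bound. The external tensor square of the system with $k=2$ is irreducible and unitary of dimension four, and its support $D_4\times D_4$ has rank eight.
\end{example}

Our first application concerns characteristic varieties with coefficients of any rank and any characteristic.

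\begin{cor}
Let $V$ be an irreducible representation of $\Gamma$ with $H^1(\Gamma,V)\neq0$. Then the hyperplanes whose meridians act non-trivially form an arrangement of rank at most $\rk\supp V+5$. This is at most $5$ if $\dim V=1$, and at most $k+9$ in the situation of Theorem \ref{linear}(i).
\end{cor}

\begin{proof}
Let $F$ be the intersection of the members of $\supp V$. Then $N_F$ acts by a character $\chi$, and we may assume $\chi\neq1$. Since $V^{N_F}=0$, restriction embeds $H^1(\Gamma,V)$ in $H^1(N_F,V)$. Thus $H^1(N_F,\chi)\neq0$. A non-zero class defines an action of $N_F$ on the affine line with linear part $\chi$ and no fixed point. Its image is non-abelian. Now apply Corollary \ref{five} to $\A(F)$ and use \eqref{add}.
\end{proof}

\begin{cor}
Consider a holomorphic family over $M$ of smooth curves of genus $g\geq2$, or of principally polarized abelian varieties of dimension $g$. If its monodromy is Zariski dense in $Sp_{2g}$, then the family has at most $2g+3$ moduli.
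\end{cor}

\begin{proof}
By Theorem \ref{linear}(i), there is a flat $F$ of rank at most $2g+4$ such that $N_F$ acts by $\pm1$. On a general fiber $M\cap(v+F)$ the period map therefore lifts to the Siegel space. This is a bounded domain, so the lift is constant. The same holds on each $\C^*$-orbit, whose fundamental group maps to the center of $\Gamma$. Thus the period map generically factors through $\mathbb P(E/F)$. For curves, apply the Torelli theorem.
\end{proof}

For comparison, the hyperelliptic family over the complement of the braid arrangement has $2g-1$ moduli.

We have not been able to decide the following.

\medskip
{\bf Problem.}
Does the bound $k+2$ hold in Theorem \ref{linear}(i) for all complex arrangements and all representations? For large $k$, is it attained only by twists of Lauricella systems pulled back by the maps $t_i=x_i^m$?

\end{document}
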